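\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
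\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hg}{\mathscr{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sel}{Sel}
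\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Hirzebruch--Zagier cycles in general position]{Hirzebruch--Zagier cycles in general position and the anticyclotomic Asai Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso, Castella and Rivero that Hirzebruch--Zagier cycles give rise to an anticyclotomic Euler system for the Asai representation of an ordinary Hilbert modular form, and of the Hida family through it. A single family of cycles, attached to three distinct points of the projective line, serves both at $p$ and at the auxiliary primes. The tame norm relation then follows by inclusion--exclusion. It also holds at primes inert in the real quadratic field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

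Alonso, Castella and Rivero \cite{ACR} attached an anticyclotomic Euler system to the Asai representation of an ordinary Hilbert modular form over a real quadratic field. In this paper we reprove their theorem, including its version for Hida families, using cycles for which the tame norm relation is a count of triples of points in $\PP^1(\FF_q)$.

\subsection{Setting}

Let $g$ be a cuspidal Hilbert eigenform of parallel weight $l\geq2$ and level $\mathfrak N_g$ over a real quadratic field $F$ of discriminant $D_F$. Let $\psi$ be a Hecke character of an imaginary quadratic field $\K$ of discriminant $-D$, with conductor $\fc$ and infinity type $(1-k,0)$, where $k\geq2$ is even. Set $N_\psi=D\Nm(\fc)$ and $N=N_\psi\Nm(\mathfrak N_g)$. We fix a prime $p\nmid2N$, an embedding $\overline\Q\hookrightarrow\overline\Q_p$, and a finite extension $E/\Q_p$, with integers $\cO$, over which the data are defined.

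Write $\epsilon$ for the cyclotomic character and $\Fr$ for arithmetic Frobenius. The Galois representation $V_g$ has determinant $\chi_g\epsilon^{l-1}$. The theta series of $\psi$ has Galois representation $\Ind_\K^\Q\psi_{\mathfrak P}^{-1}$, of determinant $\chi_\psi\varepsilon_\K\epsilon^{k-1}$, where $\psi_{\mathfrak P}$ is the $p$-adic avatar of $\psi$. We assume that the nebentype characters satisfy
\begin{equation}\label{eq:sd}
\chi_\psi\varepsilon_\K\,\chi_g|_{\A_{\Q,f}^\times}=1.
\end{equation}
Writing $\As$ for tensor induction from $G_F$ to $G_\Q$, the representation
\[
V=\As(V_g)|_{G_\K}(\psi_{\mathfrak P}^{-1})(2-l-k/2)
\]
then satisfies $V^c\simeq V^\vee(1)$.

\subsection{The Euler system}

Let $\K[n]$ be the largest $p$-extension of $\K$ in the ring class field of conductor $n$. Let $\cS$ be the set of squarefree products of primes $q\nmid pND_F$ that split in $\K$. For each such $q$ choose either prime $\fq\mid q$ of $\K$, and put $P_\fq(V;X)=\det(1-\Fr_\fq^{-1}X\mid V)$.

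\begin{thmintro}[Theorem~\ref{thm:ES}]\label{thmA}
Assume that $g$ is ordinary at $p$, and that $p$ is split in $\K$ and prime to its class number. Let $T\subset V$ be a $G_\K$-stable lattice. There are classes
\[
\kappa_n\in\Sel_{\rm bal}(\K[np^\infty],T)\qquad(n\in\cS)
\]
such that $\kappa_1$ is the big Hirzebruch--Zagier class of a non-zero test vector, and
\[
\cores_{\K[nq]/\K[n]}(\kappa_{nq})=P_\fq(V;\Fr_\fq^{-1})\,\kappa_n
\]
for every prime $q$ with $nq\in\cS$. They are specializations of classes with the same properties for the Hida family through $g$.
\end{thmintro}

This contains Theorems~A and~5.7 of \cite{ACR}, where the primes $q$ must split in $F$ as well. We specify $\kappa_1$ because the norm relations alone are satisfied by zero. It interpolates Abel--Jacobi images of Hirzebruch--Zagier cycles of $p$-power level (Remark~\ref{rk:cycles} and Lemma~\ref{lem:AJ}), and the test vector is arbitrary. As in \cite{ACR}, no claim is made about its non-vanishing. The Selmer group and the action of $\Fr_\fq$ on it are described in \S\ref{subsec:Selmer}.

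The applications to the Bloch--Kato conjecture and the main conjecture in \cite[Thms.~B and~C]{ACR} are deduced there from the norm relations and the local conditions. Those deductions apply unchanged, and we do not repeat them.

\subsection{Outline of the proof}

The construction in \cite{ACR} treats $p$ and $q$ differently. At $p$ it uses twisted diagonal cycles over cyclotomic fields. At $q$ it uses level $\Gamma_0(q^2)$, and the norm relation is obtained by iterating a list of identities for degeneracy maps.

We define one cycle $\Delta_m$ over $\Q$ for each modulus $m=np^r$, by the same formula at all primes dividing $m$. Suppose that $q$ splits in $F$, so that there are three pairs of Hecke operators $\sT_i,\sR_i$ at $q$. The push-forward of $\Delta_{mq}$ to level $m$ is a sum over triples of \emph{distinct} points of $\PP^1(\FF_q)$. By inclusion--exclusion it is
\[
\Bigl(\sT_0\sT_1\sT_2-\sum_{i=0}^2\sR_i^{-1}\sT_i^2+2(q+1)\Bigr)\Delta_m .
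\]
When the first factor carries a theta series, the operator in brackets is congruent modulo $q-1$ to a unit times the Euler factor.

Three other steps are shortened as well. The self-dual twist is built into the level groups, so we need no Atkin--Lehner maps, choices of components, or descent from cyclotomic fields. The classes are defined without modifying the cycles, because the obstruction to applying the Abel--Jacobi map vanishes in the anticyclotomic limit. Finally, we do not use the patching theorem of \cite{LLZ}, or Ihara's lemma on which it rests: multiplicity one modulo $p$ is enough. No result of \cite{ACR} is used.

\subsection{Related works}

The strategy of pairing a diagonal cycle with a varying theta series is that of \cite{ACR1,ACR}; see \cite{CD,Mar} for variants. It goes back to Lei--Loeffler--Zerbes \cite{LLZ}, from whom we take the CM quotients and the maps $\cN_q$ of \S\ref{subsec:CM}. Burungale and Sangiovanni Vincentelli \cite{BS} have recently given a dual construction of theta classes.

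At $p$, our cycles are those of Darmon--Rotger \cite{DR} in the Hilbert setting of \cite{FJ,ACR}, and Lemma~\ref{lem:wild} is an instance of Loeffler's open orbit argument \cite{Loe}. Using one twisted embedding at both tame and wild primes is familiar from Asai--Flach classes \cite{LLZ-AF}. The volume-normalized cycles of \S\ref{subsec:cycles} and the use of the Iwasawa limit in \S\ref{subsec:classes} follow \cite{LSZ}. The last step, which corrects Euler factors modulo $q-1$, is Rubin's \cite[Lem.~9.6.1]{Rub}.

Cai--Fan--Lai \cite{CFL} have a general method for tame norm relations. It needs a suitable character of the subgroup defining the cycle, and they point out that none exists for triple products.

\section{Review of Hida families and Selmer groups}

\subsection{General notations}

The hypotheses of Theorem~\ref{thmA} are in force throughout. Let $\fp\mid p$ be the prime of $\K$ given by our embedding. Write $\epsilon=\omega\epsilon_1$, with $\omega$ valued in $\mu_{p-1}$ and $\epsilon_1$ in $1+p\Z_p$. The character $\epsilon$ has Hodge--Tate weight $1$ and weight $-2$.

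We identify Galois characters with id\`ele class characters by sending uniformizers to arithmetic Frobenius elements. If $\ell=\fl\bar\fl$ splits in $\K$, we take $\Fr_\fl$ to be the Artin symbol of $\ell\in\K_\fl^\times$, also in extensions ramified at $\fl$. A bar over a variety denotes base change to $\overline\Q$. \'Etale cohomology is continuous, and ``almost all'' means all but finitely many.

\subsection{Big Galois representations}

We recall the properties of the parallel weight Hida family $\hg$ through $g$ \cite{Hida,Wi88}. Its coefficient ring $\II$ is a local domain, finite over $\cO[\![1+p\Z_p]\!]$. It has a two-dimensional representation $\VV_\hg$ of $G_F$ over $\Frac\II$, which preserves a finitely generated $\II$-lattice and is unramified outside $p\mathfrak N_g$, with
\[
\det\VV_\hg=\chi_g\,\omega^{l-2}\epsilon\,\delta^2,\qquad \delta=[\epsilon_1^{1/2}]:G_\Q\longrightarrow\II^\times .
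\]
For $v\mid p$ there is a $G_{F_v}$-stable line in $\VV_\hg$ whose quotient is unramified, with Frobenius acting by the $U_v$-eigenvalue.

A point $P:\II\to\overline\Q_p$ is \emph{arithmetic of weight} $w\geq2$ if $\delta_P\epsilon_1^{1-w/2}$ has finite order. The localization $\II_P$ is then a discrete valuation ring. Over its residue field $E_P$, the representation $\VV_\hg$ specializes to that of an ordinary cuspidal eigenform $g_P$ of parallel weight $w$. The form $g$ corresponds to a point with $\delta_P=\epsilon_1^{l/2-1}$.

Put $\WW=\VV_\hg\otimes\delta^{-1}$, with specializations $W_P$. For $v\nmid Np$ let
\[
t_v=\tr(\Fr_v\mid\WW),\qquad r_v=\Nm(v)^{-1}\det(\Fr_v\mid\WW).
\]
We use two purity statements.
\begin{itemize}
\item[(P1)] For arithmetic $P$, the representation $W_P$ is pure of weight $-1$, in the sense of the weight-monodromy conjecture, at every prime not above $p$ \cite{Bla}.
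\item[(P2)] For almost all $P$ of weight two and each $v\mid p$, the stable line in $W_P$ and its quotient are de Rham characters of weight $-1$, with Hodge--Tate weights $1$ and $0$.
\end{itemize}
For (P2), note that the nebentype of $g_P$ is ramified at $v$ for almost all $P$. Then $g_P$ is a principal series at $v$, and its $U_v$-eigenvalue has all complex absolute values equal to $\Nm(v)^{1/2}$.

The family of $G_\K$-representations denoted $\VV_{\hg,\psi}$ in \cite{ACR} is
\[
\VV=\As(\WW)(-1)\otimes\xi_\psi,\qquad \xi_\psi=\omega^{2-l}\epsilon^{1-k/2}\psi_{\mathfrak P}^{-1}.
\]
Fix a stable lattice in $\WW$. Localizing it at an arithmetic point $P$ gives a free $\II_P$-lattice $\VV_{(P)}\subset\VV$. We call its reduction $V_P$; at the point of $g$ this is $V$. The stable lines above $p$ induce a filtration $\VV\supset\Fil^1\supset\Fil^2$ with terms of ranks $4,3,1$, and likewise on $V_P$.

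\subsection{Selmer conditions}\label{subsec:Selmer}

Put $G_m=\Gal(\K[m]/\K)$, $\Gamma_n=\Gal(\K[np^\infty]/\K)$ and $\Lambda_n=\cO[\![\Gamma_n]\!]$. Since $p$ divides neither the class number nor the number of units of $\K$, class field theory gives
\begin{equation}\label{eq:product}
\Gamma_n=\Gamma_1\times\prod_{q\mid n}G_q\qquad(n\in\cS).
\end{equation}
Here $G_q$ is the $p$-part of $\FF_q^\times$, and the Artin map at either prime above $p$ identifies $1+p\Z_p$ with $\Gamma_1$. Split primes of $\K$ have infinite decomposition group in $\Gamma_1$. The other primes split completely in $\K[np^\infty]$, because complex conjugation both fixes and inverts their Frobenius elements.

We let $G_\K$ act on $\Lambda_n$ by the tautological character $\sigma\mapsto[\sigma]$. By a \emph{lattice} $T$ we mean a finitely generated $G_\K$-stable $R$-submodule spanning $\VV$ or some $V_P$, where $R$ is $\II$ or the ring of integers of $E_P$ respectively. Shapiro's lemma identifies $H^1_{\rm Iw}(\K[np^\infty],T)$ with $H^1(\K,T\hot\Lambda_n)$, and corestriction with the map induced by $\Lambda_{nq}\to\Lambda_n$. Let $T_\fp^-$ be the image of $T$ modulo $\Fil^1$, and $T_{\bar\fp}^-$ its image modulo $\Fil^2$. Written over $\K$, the balanced Selmer group of \cite{ACR} is the following.

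\begin{defn}
The group $\Sel_{\rm bal}(\K[np^\infty],T)$ consists of the classes in $H^1(\K,T\hot\Lambda_n)$ that vanish in $H^1(\K_v,T_v^-\hot\Lambda_n)$ for $v\mid p$, and in $H^1(I_v,T\hot\Lambda_n)\otimes_R\Frac R$ for $v\nmid p$, where $I_v$ is the inertia group.
\end{defn}

We will also obtain the integral form of the condition away from $p$; see Remark~\ref{rk:integral}.

\begin{rk}
We let $\Gamma_n$ act on cohomology through its action on $\Lambda_n$, so that
\[
P_\fq(V;\Fr_\fq^{-1})=\det(1-\Fr_\fq^{-1}\mid V\otimes\Lambda_n).
\]
The conjugation action of $\Gamma_n$ on Iwasawa cohomology is inverse to this one. In terms of that action the same element is $P_{\bar\fq}(V^\vee(1);\Fr_{\bar\fq}^{-1})$, the form used in \cite{Rub} and \cite[Thm.~A]{ACR1}. This is the reading of \cite[Thm.~A]{ACR} that agrees with the explicit factor in \S5.2 of that paper.
\end{rk}

\begin{lemma}\label{lem:H0}
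Let $G\subset G_\K$ be a closed subgroup with infinite image in $\Gamma_1$. Then $H^0(G,X\hot\Lambda_n)=0$ for every profinite $\cO[G]$-module $X$. Consequently $X\mapsto H^1(G,X\hot\Lambda_n)$ preserves injections.
\end{lemma}

\begin{proof}
We may assume $X$ finite. Some $\sigma\in G$ acts trivially on $X$ and maps to a non-trivial element of the factor $\Gamma_1$ of $\Gamma_n$. Multiplication by $[\sigma]-1$ is injective on $X[\![\Gamma_n]\!]$.
\end{proof}

\subsection{Twisting to weight two}

The character $\psi_{\mathfrak P}^{-1}$ equals $\epsilon^{k-1}$ on $I_\fp$ and is unramified at $\bar\fp$. Let $\rho$ be the character of $\Gamma_1$ equal to $\epsilon_1^{k/2-1}$ on $I_\fp$; it equals $\epsilon_1^{1-k/2}$ on $I_{\bar\fp}$. Then $\xi=\xi_\psi\rho^{-1}$ satisfies
\begin{equation}\label{eq:xi}
\xi|_{I_\fp}=\epsilon\,\omega^{j+k-2},\qquad\xi|_{I_{\bar\fp}}=\omega^j,\qquad\text{where }j=3-l-k/2 .
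\end{equation}
So $\xi$ is an algebraic Hecke character of weight $-1$. The ring automorphisms $[\sigma]\mapsto\rho(\sigma)[\sigma]$ identify $\Lambda_n(\xi)$ with $\Lambda_n(\xi_\psi)$. They respect corestriction, the local conditions and the Euler factors. \emph{We therefore replace $\xi_\psi$ by $\xi$ in the definition of $\VV$.}

Let $\Lambda_\infty=\varprojlim_n\Lambda_n$, and let $\bm\xi=\xi\cdot[\,\cdot\,]:G_\K\to\Lambda_\infty^\times$. For $\ell=p$ or $\ell$ a prime in $\cS$, with chosen prime $\fl$ above it, put
\[
x_\ell=\bm\xi(\Fr_\fl),\qquad y_\ell=\bm\xi(\Fr_{\bar\fl}).
\]
Finally put $\zeta=\epsilon^{-1}\det\Ind_\K^\Q\xi=\chi_\psi\varepsilon_\K\omega^{4-2l}$. Ring class characters are trivial on $\A_\Q^\times$. Together with \eqref{eq:sd}, this gives
\begin{equation}\label{eq:central}
q^{-1}x_qy_q=\zeta(\Fr_q)=\prod_{v\mid q}r_v^{-1}\qquad\text{for primes }q\in\cS .
\end{equation}

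\section{Modular curves and Hilbert modular surfaces}

\subsection{Levels and Hecke correspondences}\label{subsec:levels}

For $B\in\{\Q,F\}$ and $K\subset\GL_2(\A_{B,f})$ compact open, let $\Sh(K)/\Q$ be the Shimura variety with complex points
\[
\GL_2(B)^+\backslash\mathcal H^{[B:\Q]}\times\GL_2(\A_{B,f})/K .
\]
Let $K_0(M)$ be the group of integral $\mat abcd$ with $c\equiv0\pmod M$, and $K_1(M)$ the subgroup where also $d\equiv1$. Canonical models are normalized so that, for $B=\Q$, the curve $\Sh(K_1(M))$ classifies elliptic curves with a point of order $M$.

From now on $m=np^r$, with $n\in\cS$ and $r\geq1$. Let $K_B(m)\subset K_0(m)$ be defined by
\[
\Nm_{B/\Q}(a)\equiv\Nm_{B/\Q}(d)\pmod m,\qquad a\equiv d\equiv1\pmod p,
\]
together with a fixed level at the primes dividing $N$. For $B=\Q$ this level is $K_1(N_\psi)$. For $B=F$ it is any open subgroup of $K_1(\mathfrak N_g)$ that makes $K_F(p)$ neat modulo the centre, for instance the principal congruence subgroup of level $N$. Put
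\[
Y_m=\Sh(K_\Q(m)),\qquad S_r=\Sh(K_F(p^r)).
\]
The group $K_B(m)\cap B^\times$ does not depend on $m$. Hence the natural projections $\pr$ are \'etale, with degree equal to the index of the level groups.

A double coset $K\tau K=\coprod\tau_iK$ gives the correspondence $[z,x]\mapsto\sum[z,x\tau_i]$. \emph{All maps and correspondences act covariantly} on cycles and on cohomology. This action is dual to the usual one on automorphic forms. We write $\sT_v$ and $\sR_v$ for the operators given by $\diag(\varpi_v,1)$ and $\diag(\varpi_v,\varpi_v)$.

Let $\tau_\ell=\diag(\ell,1)\in\GL_2(\Q_\ell)$ and $u(b)=\mat1b01$. On $Y_m$ for $\ell\mid m$, and on $S_r$ for $\ell=p$, we write $\sU_\ell$ for the operator given by $\tau_\ell$. Its coset representatives are $u(b)\tau_\ell$ with $b\in\cO_B/\ell$, so $\sU_p$ commutes with $\pr$. Let $e=\lim\sU_p^{i!}$. We recall Hida's observation that passing from level $K_B(p^r)\cap K_0(np^s)$ to level $K_B(p^r)\cap K_0(n)$, for $s\geq r$, does not change the image of $e$. Indeed, there is a correspondence in the other direction whose composites with $\pr$ are $\sU_p^{s-r}$.

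\begin{theorem}[Eichler--Shimura; \cite{BL,Har,Nek}]\label{thm:coh}
Let $f$ be a cuspidal eigenform of parallel weight two over $B$, generating the representation $\Pi$ of $\GL_2(\A_{B,f})$, and let $d=[B:\Q]$. The eigenvalues of $f$ outside a finite set of primes occur in $H^i(\overline{\Sh}(K),\overline\Q_p(d))$ only for $i=d$. The largest quotient of $H^d$ with these eigenvalues is the tensor product of $(\Pi^K)^\vee$ with $V_f$ if $B=\Q$, and with $\As(V_f)$ if $B=F$.
\end{theorem}

\subsection{Test vectors}

Let $\HH^i=\varprojlim_reH^i(\bar S_r,\cO(1))$ and $\HH=\HH^2$. These are modules over $\Lambda'=\cO[\![1+p\Z_p]\!]$, with $a$ acting by $\diag(a,1)$. We make $\II$ a finite $\Lambda'$-algebra by $a\mapsto\delta(a)^{-2}$, where $a$ is viewed as an id\`ele supported at $p$.

\begin{defn}
A \emph{test vector} is a $\Lambda'[G_\Q]$-linear map $\pi:\HH\to\As(\WW)(-1)$ such that $\pi\sT_v=t_v\pi$ and $\pi\sR_v=r_v\pi$ for all $v\nmid Np$. We also regard it as a map $\HH(\xi)\to\VV$.
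\end{defn}

The next lemma is standard Hida theory; see \cite[\S3]{LS} for finer results.

\begin{lemma}\label{lem:test}
The $\Lambda'$-module $\HH$ is finitely generated. For almost all $P$ of weight two, and all $r$ large in terms of $P$,
\begin{equation}\label{eq:control}
\HH\otimes_{\Lambda'}E_P=eH^2(\bar S_r,\cO(1))\otimes_{\Lambda'}E_P .
\end{equation}
For every arithmetic point $P$ there is a test vector with values in $\VV_{(P)}$ whose reduction $\HH(\xi)\to V_P$ is non-zero.
\end{lemma}

\begin{proof}
The surface $S_s$ is a Galois cover of $\Sh(K_F(p^r)\cap K_0(p^s))$ with group $(1+p^r\Z_p)/(1+p^s\Z_p)$. Apply Hochschild--Serre to compactly supported cohomology with coefficients in $E/\cO$, take ordinary parts, let $s\to\infty$, and dualize. If $a_r$ generates $1+p^r\Z_p$, we get exact sequences
\[
0\to\HH^i/([a_r]-1)\to eH^i(\bar S_r,\cO(1))\to(\HH^{i+1})^{a_r=1}\to0 .
\]
So each $\HH^i$ is finitely generated, and \eqref{eq:control} holds unless $P$ lies over an associated prime of $\HH^3$.

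For $P$ of weight two, the form $f_P=g_P\otimes(\delta_P^{-1}\circ\Nm_{F/\Q}\circ\det)$ has Galois representation $W_P$. It is ordinary, it is fixed by $K_F(p^r)$ for large $r$, and $\diag(a,1)$ acts on it by $\delta_P(a)^{-2}$. Let $X$ be the largest quotient of $\HH\otimes_{\Lambda'}\II$ on which $\sT_v=t_v$ and $\sR_v=r_v$ for all $v\nmid Np$. By \eqref{eq:control} and Theorem~\ref{thm:coh}, there is a non-zero $G_\Q$-map $X\otimes E_P\to\As(W_P)(-1)$ for infinitely many $P$.

Over a dense open subset of $\operatorname{Spec}\II$, the module $X$ and our lattice in $\WW$ are free. There, intertwining maps are the solutions of a system of linear equations, and the existence of a non-zero solution is a closed condition. Hence there is one over $\Frac\II$, which is a non-zero test vector. Given any arithmetic $P$, we rescale it by a power of a uniformizer of $\II_P$.
\end{proof}

\section{Hirzebruch--Zagier cycles}

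\subsection{A family of cycles}\label{subsec:cycles}

Embed $\GL_2(\A_{\Q,f})$ diagonally in $\mathbf G=\GL_2(\A_{\Q,f})\times\GL_2(\A_{F,f})$, and fix a rational Haar measure on it. Let $K=K_\Q(m)\times K_F(p^r)$. For $x\in\mathbf G$ and a neat compact open subgroup $J\subset\GL_2(\A_{\Q,f})\cap xKx^{-1}$, right translation by $x$ is a finite $\Q$-morphism $\iota_x:\Sh(J)\to Y_m\times S_r$. Define the cycle with rational coefficients
\[
Z(x)=\vol(J)\cdot\iota_{x*}[\Sh(J)].
\]
It does not depend on $J$, and it depends only on the double coset $\GL_2(\A_{\Q,f})xK$. Taking $J$ small, one sees that a map or correspondence $[z,x]\mapsto\sum[z,x\tau_i]$ sends $Z(x)$ to $\sum Z(x\tau_i)$. Groups of cycles are torsion-free, so identities between integral cycles may be checked using these symbols.

Write $\cO_F=\Z[\vartheta]$. Let $\gamma\in\mathbf G$ have component
\[
\Bigl(1,\mat01{-1}\vartheta\Bigr)
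\]
at every prime not dividing $N$. Its component $\gamma_N$ at $N$ is arbitrary; this allows for any degeneracy maps at $N$. Fix a compact open $J_N\subset\prod_{\ell\mid N}\GL_2(\Q_\ell)$ with $\gamma_N^{-1}J_N\gamma_N\subset K$. Let $J_m$ be the product of $J_N$ with the group of matrices in $\prod_{\ell\nmid N}\GL_2(\Z_\ell)$ that are scalar modulo $m$ and trivial modulo $p$. Put $\tau_m=\tau_p^r\prod_{q\mid n}\tau_q$, embedded diagonally. Then $(\gamma\tau_m)^{-1}J_m(\gamma\tau_m)\subset K$, so the following cycle is integral.

\begin{defn}
The \emph{Hirzebruch--Zagier cycle of modulus $m=np^r$} on $Y_m\times S_r$ is
\[
\Delta_m=(\iota_{\gamma\tau_m})_*[\Sh(J_m)]=\vol(J_m)^{-1}Z(\gamma\tau_m).
\]
\end{defn}

\begin{rk}\label{rk:cycles}
The second columns of $\gamma$ give the three points $(0:1)$, $(1:\vartheta)$, $(1:\vartheta')$, where $\vartheta'$ is the conjugate of $\vartheta$. They are distinct modulo every prime unramified in $F$. This is the configuration that defines the cycles of $p$-power level in \cite[\S4.1]{ACR}. Translation by $\tau_{p^r}$ takes the place of the Atkin--Lehner map used there, and the condition $\Nm(a)\equiv\Nm(d)$ takes the place of the cyclotomic twist.
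\end{rk}

\subsection{Relations between the cycles}

\begin{lemma}\label{lem:wild}
We have $(\pr\times\pr)\Delta_{mp}=(\sU_p\times\sU_p)\Delta_m$.
\end{lemma}

\begin{proof}
Since $[J_m:J_{mp}]=p^3$, the left side is $p^3\vol(J_m)^{-1}Z(\gamma\tau_{mp})$. The right side is $\vol(J_m)^{-1}\sum_bZ(\gamma u(p^rb)\tau_{mp})$, where $b$ runs over the $p^3$ classes of $\Z_p\times\cO_{F,p}$ modulo $p$. We show that each term equals $Z(\gamma\tau_{mp})$.

For $X\in M_2(\Z_p)$, the upper right entry of $\gamma^{-1}X\gamma$ is
\[
\bigl(X_{12},\ X_{12}\vartheta^2+(X_{11}-X_{22})\vartheta-X_{21}\bigr),
\]
so we can choose $X$ for which it equals $b$. Put $h=1+p^rX$ and $h'=u(-p^rb)\gamma^{-1}h\gamma$. Then $h'\equiv1\pmod{p^r}$, and its upper right entry is divisible by $p^{r+1}$. Hence $\tau_{mp}^{-1}h'\tau_{mp}\in K$, that is, $h\gamma\tau_{mp}K=\gamma u(p^rb)\tau_{mp}K$.
\end{proof}

Now let $q$ be a prime with $nq\in\cS$. Define $\pr_1,\pr_2:Y_{mq}\to Y_m$ by $[z,x]\mapsto[z,x]$ and $[z,x]\mapsto[z,x\tau_q^{-1}]$. Write $\sT_0,\sR_0$ for the operators at $q$ on $Y_m$. Write $\sT_i,\sR_i$ for the operators on $S_r$ at the primes of $F$ above $q$, with $i\in\{1,2\}$ if $q$ splits and $i=1$ if $q$ is inert.

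\begin{lemma}\label{lem:tame}
If $q$ splits in $F$, then
\begin{align*}
(\pr_1\times1)\Delta_{mq}&=\Bigl(\sT_0\sT_1\sT_2-\sum_{i=0}^2\sR_i^{-1}\sT_i^2+2(q+1)\Bigr)\Delta_m,\\
(\pr_2\times1)\Delta_{mq}&=(q-1)(\sT_1\sT_2-\sR_0^{-1}\sT_0)\Delta_m .
\end{align*}
If $q$ is inert in $F$, then
\begin{align*}
(\pr_1\times1)\Delta_{mq}&=\sT_0(\sT_1-\sR_0^{-1}\sT_0)\Delta_m,\\
(\pr_2\times1)\Delta_{mq}&=(q+1)(\sT_1-\sR_0^{-1}\sT_0)\Delta_m .
\end{align*}
\end{lemma}

\begin{proof}
Consider the $x\in\mathbf G$ that agree with $\gamma\tau_m$ away from $q$. Such a coset $xK$ amounts to a pair of lattices $L'\subset\Q_q^2$ and $L''\subset F_q^2$, and we write $[L',L'']=\vol(J_m)^{-1}Z(x)$. This symbol is invariant under $\GL_2(\Q_q)$. The operator $\sT_i$ sums over the maximal sublattices at the $i$-th place, and $\sR_i$ multiplies the lattice there by $q$. Let $L$ denote the standard lattice in either space, and $L_\lambda\subset L$ the preimage of a line $\lambda$ in $L/qL$. Then $\Delta_m=[L,L]$. The group $\GL_2(\Q_q)$ is transitive on pairs formed by a lattice in $\Q_q^2$ and a sublattice of index $q$, so
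\begin{equation}\label{eq:flip}
\sum_{\mu\in\PP^1(\FF_q)}[L,L_\mu]=\sum_{\lambda\in\PP^1(\FF_q)}[q^{-1}L_\lambda,L]=\sR_0^{-1}\sT_0\Delta_m .
\end{equation}

Let $\Omega\subset\PP^1(\FF_q)\times\PP^1(\cO_F/q)$ be the $\PGL_2(\FF_q)$-orbit of $((0:1),(1:\vartheta))$. If $q$ splits, it is the set of triples $(\lambda,\mu_1,\mu_2)$ of distinct points. If $q$ is inert, it is the set of pairs $(\lambda,\mu)$ with $\mu\notin\PP^1(\FF_q)$. In both cases $\#\Omega=q^3-q=[J_m:J_{mq}]$. Therefore
\[
(\pr_1\times1)\Delta_{mq}=\sum_{(\lambda,\mu)\in\Omega}[L_\lambda,L_\mu],\qquad
(\pr_2\times1)\Delta_{mq}=\sum_{(\lambda,\mu)\in\Omega}[L,L_\mu].
\]

By \eqref{eq:flip}, the sum of $[L,L_\mu]$ over $\mu\in\PP^1(\cO_F/q)\smallsetminus\PP^1(\FF_q)$ is $(\prod_{i\geq1}\sT_i-\sR_0^{-1}\sT_0)\Delta_m$. For each such $\mu$ there are $q-1$ choices of $\lambda$ in the split case, and $\lambda$ is unrestricted in the inert case. This proves the last three formulas.

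For the first formula, the sum of $[L_\lambda,L_\mu]$ over all triples is $\sT_0\sT_1\sT_2\Delta_m$. The triples with $\mu_1=\mu_2$ contribute $\sR_0^{-1}\sT_0^2\Delta_m$, by \eqref{eq:flip}. By symmetry, the other two coincidences contribute $\sR_1^{-1}\sT_1^2\Delta_m$ and $\sR_2^{-1}\sT_2^2\Delta_m$. Each of the $q+1$ constant triples contributes $\Delta_m$. Inclusion--exclusion gives the result.
\end{proof}

\section{Euler system norm relations}

\subsection{CM Hida families}\label{subsec:CM}

Let $A_m=\cO[G_m]$, a local quotient of $\Lambda_\infty$, and put $\fm=\fp^r\prod_{q\mid n}\fq$. Let $M_m$ be the largest quotient of $H^1(\bar Y_m,\cO(1))\otimes_\cO A_m$ on which the following operators on the first factor act by the indicated elements of $A_m$:
\begin{itemize}
\item $\sigma\in G_\K$ acts by $\bm\xi(\sigma)$, and a central element $z\in\A_{\Q,f}^\times$ by $\zeta(z)$;
\item $\diag(a,1)$, for $a\in\prod_{\ell\mid m}\Z_\ell^\times=\prod_{\bar\fl\mid\bar\fm}\cO_{\K,\bar\fl}^\times$, acts by $\bm\xi(a)$;
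\item $\sT_\ell$, for every prime $\ell$, acts by the sum of $\bm\xi(\Fr_v)$ over the primes $v\nmid\fc\fm$ of $\K$ of norm $\ell$.
\end{itemize}
In particular $\sU_\ell=\sT_\ell$ acts by $y_\ell$ for $\ell\mid m$.

We use the following multiplicity one theorem \cite[Thm.~2.1(ii) and its corollaries]{Wi95}. Let $p\nmid2M$, and let $\mathcal J$ be the Jacobian of a modular curve of level between $\Gamma_1(Mp)$ and $\Gamma_0(Mp)$. Let $\mathfrak n\ni p$ be a maximal ideal of the algebra generated by all Hecke and diamond operators, with $U_p\notin\mathfrak n$. Suppose that its residual representation is irreducible and has two distinct diagonal characters on $G_{\Q_p}$. Then $T_p\mathcal J/\mathfrak n$ is two-dimensional over the residue field of $\mathfrak n$.

\begin{lemma}\label{lem:free}
The $A_m$-module $M_m$ is free of rank one.
\end{lemma}

\begin{proof}
Since $A_m$ embeds in $\prod_\chi\overline\Q_p$, with $\chi$ running over the characters of $G_m$, it suffices to show that $M_m$ is non-zero at every $\chi$ and is cyclic.

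Given $\chi$, let $\eta$ be the Dirichlet character modulo $m$ that agrees with $\xi\chi$ on inertia at the primes dividing $\bar\fm$. By \eqref{eq:xi}, $\xi\chi\eta^{-1}$ corresponds to a Hecke character of infinity type $(-1,0)$ and modulus $\fc\fm$. Its theta series $\theta_\chi$ is a cusp form of weight two and level $K_1(N_\psi m)$, and an eigenform for all $\sT_\ell$ \cite[Thm.~4.8.2]{Miy}. An element $\mat abcd\in K_0(N_\psi m)$ acts on $\theta_\chi\otimes(\eta\circ\det)$ by $\zeta(d)\eta(a/d)$. So this twist has level $K_\Q(m)$. Its eigenvalues are the images under $\chi$ of those listed above, and its Galois representation is $\Ind_\K^\Q\xi\chi$. Theorem~\ref{thm:coh} gives $M_m\otimes_\chi\overline\Q_p\neq0$.

Let $\FF$ be the residue field of $A_m$. Then $M_m\otimes_{A_m}\FF$ is a quotient of $H^1(\bar Y_m,\FF(1))$ on which $\sU_p$ is invertible and $\diag(a,1)$ is trivial for $a\equiv1\pmod p$. On an affine curve $H^1$ is right exact, so the coinvariants of $H^1$ under a covering group are $H^1$ of the quotient curve. With Hida's observation from \S\ref{subsec:levels}, it follows that $M_m\otimes_{A_m}\FF$ is already a quotient of $H^1$ at level $K_\Q(p)\cap K_0(n)$.

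The curve of this level is $Y'\times\operatorname{Spec}\Q(\mu_p)$, where $Y'$ has level $\Gamma_1(N_\psi p)\cap\Gamma_0(n)$. The condition on $\diag(a,1)$ selects one of the $p-1$ twists of $H^1(\bar Y',\FF(1))$ in its cohomology. Thus, up to a twist by $\omega^j$, our module is a quotient of $H^1(\bar Y',\FF(1))$ on which all Hecke and diamond operators act as on $\theta_1$. By \eqref{eq:xi}, the residual representation $\Ind_\K^\Q(\bar\xi\omega^{-j})$ of $\theta_1$ restricts to $\omega^{k-1}\oplus1$ on inertia at $p$. As $k$ is even, $\omega^{k-1}\neq1$. So $\bar\xi\neq\bar\xi^c$, the representation is irreducible, the cusps do not contribute, and multiplicity one applies. The largest quotient with the eigenvalues of $\theta_1$ is therefore a single copy of this representation. The condition on $G_\K$ leaves a space of dimension one, and $M_m$ is cyclic by Nakayama's lemma.
\end{proof}

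The map $\pr$ induces $M_{mp}\to M_m$, which is surjective, again by right exactness. Hence $\MM_n=\varprojlim_rM_{np^r}$ is free of rank one over $\Lambda_n$.

For a prime $q$ with $nq\in\cS$, the coset representatives show that
\[
\pr_1\sU_q=\sT_q\pr_1-\sR_q\pr_2,\qquad\pr_2\sU_q=q\pr_1 .
\]
On $M_m$ we have $\sT_q=x_q+y_q$ and $\sR_q=q^{-1}x_qy_q$. So the map
\[
\cN_q=\pr_1-q^{-1}x_q\pr_2:\ H^1(\bar Y_{mq},\cO(1))\longrightarrow M_m
\]
satisfies $\cN_q\sU_q=y_q\cN_q$. It is invariant under $\diag(\Z_q^\times,1)$ and commutes with the other operators in our list. It therefore induces $\Lambda_\infty$-linear maps $M_{mq}\to M_m$ and $\MM_{nq}\to\MM_n$. These commute for different $q$.

\begin{prop}\label{prop:nu}
There are $\Lambda_n[G_\K]$-linear maps $\nu_n:\MM_n\to\Lambda_n(\xi)$, for $n\in\cS$, such that $\nu_1$ is an isomorphism and $\nu_{nq}$ projects to $\nu_n\cN_q$.
\end{prop}

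\begin{proof}
The group $G_\K$ acts by $\bm\xi$ on both sides, so every linear map is equivariant. Choose any isomorphism $\nu_1$, and suppose that $\nu_d$ has been defined for the proper divisors $d$ of $n$. The images of a basis vector of $\MM_n$ under $\MM_n\to\MM_d\to\Lambda_d$ are compatible elements $a_d$, and we only need a common lift $a_n\in\Lambda_n$. View each $\Lambda_d$ as a subring of $\Lambda_n$ by \eqref{eq:product}, and define $a_n$ by $\sum_{d\mid n}\mu(d)a_d=0$, with $\mu$ the M\"obius function. Under projection to $\Lambda_{n/q}$, the terms for $d$ and $dq$ cancel whenever $d$ is a proper divisor of $n/q$. Hence $a_n$ projects to $a_{n/q}$.
\end{proof}

We also write $\nu_n$ for the induced maps $H^1(\bar Y_m,\cO(1))\to M_m\to A_m(\xi)$.

\subsection{Galois cohomology classes}\label{subsec:classes}

The higher direct images of $\cO$ under $Y_m\times S_r\to S_r$ are the Galois modules $H^i(\bar Y_m,\cO)$, which vanish for $i\geq2$. The Leray spectral sequence and $\nu_n$ thus give maps
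\[
H^4\bigl((Y_m\times S_r)_\K,\cO(2)\bigr)\longrightarrow H^3\bigl(S_{r,\K},H^1(\bar Y_m,\cO(2))\bigr)\longrightarrow H^3\bigl(S_{r,\K},A_m(\xi)(1)\bigr).
\]
The first is compatible with finite \'etale correspondences on both factors. Let $\cl(\Delta_m)$ be the image of the cycle class of $\Delta_m$. By Hochschild--Serre, $\sU_p$ satisfies a monic polynomial over $\cO$ on the last group, so $e$ is defined there. Put
\[
c_m=(y_p\sU_p)^{-r}e\,\cl(\Delta_m).
\]

By Lemma~\ref{lem:wild}, the classes $c_{np^r}$ are compatible as $r$ varies. Their restrictions to the $\bar S_r$ form an element of $H^0(\K,\HH^3\hot\Lambda_n(\xi))$, which is zero by Lemma~\ref{lem:H0}. The Hochschild--Serre edge map therefore applies to each $c_m$, and gives
\[
z_{n,r}\in H^1\bigl(\K,eH^2(\bar S_r,\cO(1))\otimes A_m(\xi)\bigr),\qquad
z_n=\varprojlim_rz_{n,r}\in H^1\bigl(\K,\HH(\xi)\hot\Lambda_n\bigr).
\]

For the rest of the paper, $\pi$ is either a test vector, or the reduction at an arithmetic point $P$ of a test vector with values in $\VV_{(P)}$. We let $T$ be any lattice containing its image.

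\begin{defn}
The \emph{big Hirzebruch--Zagier class} of $\pi$ is $\pi(z_1)\in H^1(\K,T\hot\Lambda_1)$.
\end{defn}

\begin{lemma}\label{lem:AJ}
Let $t$ be a polynomial over $\cO$ in the operators $\sT_v,\sR_v$, $v\nmid Np$, that kills $H^3(\bar S_r,\cO)$. Then $(1\times t)\Delta_m$ is null-homologous and, up to a universal sign,
\[
t\,z_{n,r}=(y_p\sU_p)^{-r}e\,\nu_n\bigl(\AJ((1\times t)\Delta_m)\bigr).
\]
Here $\AJ$ is the \'etale Abel--Jacobi map followed by the projection to $H^1(\bar Y_m)\otimes H^2(\bar S_r)(2)$.
\end{lemma}

\begin{proof}
The cohomology of $\bar Y_m$ is free over $\cO$, and $H^4(\bar S_r)=0$. So $H^4(\bar Y_m\times\bar S_r)=H^1(\bar Y_m)\otimes H^3(\bar S_r)$, which gives the first claim. The Leray map above comes from a morphism of complexes on $S_r$, and on geometric cohomology it is the K\"unneth projection. The formula follows from the functoriality of the Hochschild--Serre spectral sequence.
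\end{proof}

\subsection{Local conditions}

We use two facts from $p$-adic Hodge theory. First, Abel--Jacobi images of null-homologous cycles on smooth varieties lie in $H^1_g$ at the primes above $p$ \cite[Thm.~5.9]{NN}. Second, for a de Rham representation $U$ of $G_{\Q_p}$,
\begin{equation}\label{eq:BK}
\dim H^1_g(U)=\dim D_{\rm dR}(U)/\Fil^0+\dim H^0(U)+\dim D_{\rm cris}(U^\vee(1))^{\varphi=1}
\end{equation}
by \cite[\S3.8]{BK}. In particular $H^0(U)=H^1_g(U)=0$ if $U$ has Hodge--Tate weights $\leq0$ and all its Frobenius eigenvalues have weight $-1$.

\begin{prop}\label{prop:Sel}
The class $\pi(z_n)$ lies in $\Sel_{\rm bal}(\K[np^\infty],T)$.
\end{prop}

\begin{proof}
\emph{Primes $v\nmid p$.} The restriction of any class to $I_v$ is invariant under $G_{\K_v}$. If $v$ is split in $\K/\Q$, then $H^1(I_v,T\hot\Lambda_n)=H^1(I_v,T[G_n])\hot\Lambda_1$ has no invariants, by Lemma~\ref{lem:H0}.

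Otherwise $G_{\K_v}$ acts trivially on $\Lambda_n$, and the invariants are $H^1(I_v,T)^{\Fr_v=1}\hot\Lambda_n$. The first factor is finitely generated over $R$, and has the same rank as the coinvariants $T(-1)_{G_{\K_v}}$. This rank is zero for each $V_P$ by (P1), and hence for $\VV$ by Nakayama's lemma. So the factor is torsion. It vanishes if $T$ is unramified at $v$, since then $H^1(I_v,T)=T(-1)$ is torsion-free.

\emph{Primes $v\mid p$.} By Lemma~\ref{lem:H0}, we may enlarge $T$. The assertion for the reduction of a test vector then follows from the assertion for the test vector itself, so we assume $T\subset\VV$.

Let $P$ run over the weight two points at which (P2) and \eqref{eq:control} hold and $T\subset\VV_{(P)}$. Let $U_P$ be the quotient of $V_P$ by $\Fil^1$ if $v=\fp$, and by $\Fil^2$ if $v=\bar\fp$. Let $U_P^\circ\subset U_P$ be the lattice spanned by the image of $T$. The points $P$ are Zariski dense, so $T_v^-$ embeds in $\prod_PU_P^\circ$. By Lemma~\ref{lem:H0}, it is enough to show that $\pi(z_n)$ vanishes in $H^1(\K_v,U_P^\circ\otimes\Lambda_n)$ for each $P$.

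Fix $P$ and take $r$ large. By Theorem~\ref{thm:coh}, some $t$ as in Lemma~\ref{lem:AJ} has non-zero eigenvalue on $f_P$. That lemma and \eqref{eq:control} show that the image of our class in $H^1(\K_v,U_P\otimes A_m)$ lies in $H^1_g$. By (P2) and \eqref{eq:xi}, the Hodge--Tate weights of $V_P$ are $2,1,1,0$ at $\fp$ and $1,0,0,-1$ at $\bar\fp$. The quotient $U_P$ carries those that are $\leq0$, and its Frobenius eigenvalues have weight $-1$. By \eqref{eq:BK}, our class therefore lies in
\[
\varprojlim_rH^1(\K_v,U_P^\circ\otimes A_m)_{\rm tors}=\varprojlim_rH^0(\K_v,X\otimes A_m),
\]
where $X=(U_P/U_P^\circ)^{G'}$ and $G'=\ker(G_{\K_v}\to\Gamma_n)$. If $X$ is finite, this limit is zero by Lemma~\ref{lem:H0}.

If $X$ were infinite, then $U_P^{G'}\neq0$, so $U_P\otimes\overline\Q_p$ would contain a character $\beta$ of $G_{\K_v}/G'$. It would be de Rham of weight $-1$. A positive power of $\beta$ would then be a character of $\Gamma_1$, de Rham at $v$ and hence also at $\bar v$, that is, an anticyclotomic algebraic Hecke character. Such characters have weight $0$, a contradiction.
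\end{proof}

\begin{rk}\label{rk:integral}
The proof shows that ramification away from $p$ is confined to finitely many primes and is killed by one non-zero element of $R$, independent of $n$. After multiplying $\pi$ by this element, all our classes are unramified outside $p$ with coefficients in $T$ itself.
\end{rk}

\subsection{Norm relations}

Let $q\in\cS$ be prime. Denote by $P_q\in R\hot\Lambda_\infty$ the determinant of $1-\Fr_\fq^{-1}$ on the rank four module $\As(\WW)(-1)\otimes\Lambda_\infty(\xi)$, or on its specialization at $P$. For $q\nmid n$, its image in $R\hot\Lambda_n$ is $P_\fq(\VV;\Fr_\fq^{-1})$, respectively $P_\fq(V_P;\Fr_\fq^{-1})$.

\begin{prop}\label{prop:congruence}
There are $Q_q,w_q\in R\hot\Lambda_\infty$, with $w_q$ a unit and $P_q\equiv w_qQ_q\pmod{q-1}$, such that $\cores\pi(z_{nq})=Q_q\,\pi(z_n)$ whenever $nq\in\cS$.
\end{prop}

\begin{proof}
Write $x=x_q$ and $y=y_q$, and write $t_i,r_i$ for $t_v,r_v$ at the primes $v\mid q$. By Proposition~\ref{prop:nu}, the projection of $\cl(\Delta_{mq})$ to level $m$ is
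\[
\cl\bigl((\pr_1\times1)\Delta_{mq}\bigr)-q^{-1}x\,\cl\bigl((\pr_2\times1)\Delta_{mq}\bigr).
\]
Lemma~\ref{lem:tame} thus gives the relation, with $Q_q$ obtained by substituting $x+y$, $q^{-1}xy$, $t_i$, $r_i$ for $\sT_0$, $\sR_0$, $\sT_i$, $\sR_i$.

We now compute modulo $q-1$. The element $\Fr_\fq$ acts on our module as $\Phi=x\cdot\As(\WW)(\Fr_q)$, and $xy\prod_ir_i=1$ by \eqref{eq:central}. If $q$ splits in $F$, then
\begin{align*}
\det(1-\Phi)&=1-t_1t_2x+(r_2t_1^2+r_1t_2^2-2r_1r_2)x^2-r_1r_2t_1t_2x^3+r_1^2r_2^2x^4\\
&=\frac xy\Bigl(\frac{(x+y)^2}{xy}+\frac{t_1^2}{r_1}+\frac{t_2^2}{r_2}-(x+y)t_1t_2-4\Bigr)=-\frac xy\,Q_q .
\end{align*}
If $q$ is inert in $F$, then $Q_q=(y-x)(t_1-x^{-1}-y^{-1})$, and
\[
\det(1-\Phi)=(1-t_1x+r_1x^2)(1-r_1x^2)=\frac xy\,(x^{-1}+y^{-1}-t_1)(y-x)=-\frac xy\,Q_q .
\]
Since $\det(1-\Phi^{-1})=\det(\Phi)^{-1}\det(1-\Phi)$, we may take $w_q=-xy^{-1}\det(\Phi)^{-1}$.
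\end{proof}

\begin{theorem}\label{thm:ES}
Let $\pi$ be a test vector, or its reduction at an arithmetic point, and let $T$ be a lattice containing its image. There are classes $\kappa_n\in\Sel_{\rm bal}(\K[np^\infty],T)$, for $n\in\cS$, such that $\kappa_1=\pi(z_1)$ and
\[
\cores_{\K[nq]/\K[n]}(\kappa_{nq})=P_q\,\kappa_n
\]
for every prime $q$ with $nq\in\cS$. Their formation commutes with specialization at arithmetic points.
\end{theorem}

\begin{proof}
Write $P_q=w_qQ_q+(q-1)b_q$, choosing $b_q$ over $\II$. Multiplication by $\frac{q-1}{\#G_q}\sum_{\sigma\in G_q}[\sigma]$ induces $\Lambda_\infty$-linear maps $s_q:\Lambda_n\to\Lambda_{nq}$. The composite of $s_q$ with the projection to $\Lambda_n$ is $q-1$, and $s_q$ commutes with the projections at other primes. Put
\[
\kappa_n=\sum_{d\mid n}\ \Bigl(\prod_{q\mid d}w_q\Bigr)\Bigl(\prod_{q\mid n/d}b_qs_q\Bigr)\pi(z_d).
\]
The local conditions are preserved by linear maps of the coefficient modules, so $\kappa_n$ lies in the Selmer group by Proposition~\ref{prop:Sel}. In $\cores(\kappa_{nq})$, group the terms indexed by $d$ and $dq$, for each $d\mid n$. By Proposition~\ref{prop:congruence}, they add up to $(q-1)b_q+w_qQ_q=P_q$ times the term of $\kappa_n$ indexed by $d$.
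\end{proof}

Theorem~\ref{thmA} follows by taking the arithmetic point of $g$. Lemma~\ref{lem:test} provides a test vector with non-zero reduction there, and after scaling by a power of $p$ this reduction takes values in the given lattice $T$.

\end{document}
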